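\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Case}[1]{\par\medskip{\it Case #1.}}
\newcommand{\Step}[1]{\par\medskip{\it Step #1.}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Gr}{Gr}
\numberwithin{equation}{section}

\title{Noether's Problem for Projective Linear, Unitary and Symplectic Groups in the Defining Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\it Mathematics Subject Classification.} 13A50, 14E08, 12F12, 16K20.

\noindent{\it Keywords.} Noether's problem, finite classical groups, generic polynomials, generic division algebras.

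\begin{abstract}
Let $G$ be $PSL_n(q)$ or $PGL_n(q)$, let $k$ be a field containing $\F_q$, and let $k(G)$ be the fixed field of the regular representation. Write $n_0$ for the largest divisor of $n$ whose prime factors all divide $q-1$. Theorem. If $n_0$ divides $420$, for instance if $n\le 7$, then $k(G)$ is stably rational over $k$, and it is rational for all but finitely many such groups. If $n_0$ is square-free and $k$ is infinite, then $G$ has a generic polynomial over $k$. Parallel results hold for $PSU_n(q)$, $PGU_n(q)$ and $PSp_n(q)$. When $n$ divides $q-1$, the field $k(PGL_n(q))$ is stably isomorphic to the center of the generic division algebra of degree $n$.
\end{abstract}

\section{Introduction}

A finitely generated extension $L$ of a field $k$ is {\it $k$-rational} when it is generated by algebraically independent elements. Two extensions are {\it stably isomorphic} when they become $k$-isomorphic after finitely many variables are adjoined to each, and $L$ is {\it stably $k$-rational} when it is stably isomorphic to $k$. For infinite $k$, the field $L$ is {\it retract $k$-rational} when it is the function field of a variety which is a retract of an open subset of an affine space.

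A finite group $G$ permutes the variables $x(g)$, $g\in G$, by left translation. Put $k(G)=k(x(g):g\in G)^G$. Noether's problem is to decide whether $k(G)$ is $k$-rational, or at least stably $k$-rational. Retract rationality of $k(G)$ amounts to the existence of a generic polynomial for $G$ over $k$.

For the alternating groups the problem was recently solved over every field by Scavia, Tschinkel and Zhang \cite{STZ}. For the classical groups over $\F_q$, the study of the case $\operatorname{char}k\mid q$ goes back to Dickson \cite{Di}.

\begin{theorem}[Dickson, Carlisle and Kropholler, Kemper]\label{t1.1}
If $k\supset\F_q$, then $k(G)$ is $k$-rational for $G=GL_n(q)$, $SL_n(q)$, $Sp_n(q)$, and for $G=\Omega_n(q)$ with $nq$ odd. If $k\supset\F_{q^2}$, the same is true for $GU_n(q)$ and $SU_n(q)$.
\end{theorem}

See \cite{Di,CK,Ke} and \cite[Chapter 8]{Ben}. These results come from the invariants of the natural module. They cover $PSL_2(q)\simeq\Omega_3(q)$ and $PSp_4(q)\simeq\Omega_5(q)$, but in general they do not pass to the quotient by a non-trivial center. For example, $\PP^{n-1}/PGL_n(q)$ is rational, but when $\gcd(n,q-1)>1$ the action on $\PP^{n-1}$ does not lift to a linear one, so this fact does not decide the rationality of $k(PGL_n(q))$.

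The projective groups turn out to be governed by another field. Let $Z_n$ be the center of the generic division algebra of degree $n$, that is, the field of invariants of two $n\times n$ matrices over $k$ under simultaneous conjugation.

\begin{theorem}[\cite{Pr,Fo1,Fo2,BL,Kat,Sc}]\label{t1.2}
The field $Z_n$ is $k$-rational for $n\le4$, and stably $k$-rational when $n$ divides $420$.
\end{theorem}

Belmans \cite{Bel} has since proved that $Z_5$ is rational.

The groups studied here are listed below, with $n\ge2$. To each we attach a finite field $\F$ and an integer $d$.
\[
\begin{array}{l|c|c}
G & \F & d\\ \hline
PSL_n(q),\ PGL_n(q) & \F_q & \gcd(n,q-1)\\
PSU_n(q),\ PGU_n(q) & \F_{q^2} & \gcd(n,q+1)\\
PSp_n(q)\quad (n\text{ even},\ q\text{ odd}) & \F_q & 2
\end{array}
\]
In every case $n_0$ denotes the largest divisor of $n$ whose prime factors all divide $d$. Our main results are the following.

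\begin{theorem}\label{t1.3}
Let $G$ be a group in the table and let $k$ be any field containing $\F$. If $n_0$ divides $420$, then $k(G)$ is stably $k$-rational. Apart from finitely many of these groups, which do not depend on $k$, the field $k(G)$ is $k$-rational.
\end{theorem}

Thus the theorem applies to all the linear and unitary groups with $n\le7$, and to $PSp_n(q)$ whenever $8\nmid n$.

\begin{theorem}\label{t1.4}
Let $G$ be a group in the table and let $k$ be an infinite field containing $\F$. Suppose that $n_0$ is divisible neither by $8$ nor by the square of an odd prime. Then $k(G)$ is retract $k$-rational, and $G$ has a generic polynomial over $k$.
\end{theorem}

Let $\cA$ be the generic division algebra over $Z_n$. For a divisor $d$ of $n$, let $Z_{n,d}$ be the function field over $Z_n$ of the Severi--Brauer variety of $\cA^{\otimes d}$. The next theorem puts no restriction on $n$.

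\begin{theorem}\label{t1.5}
Let $G$ be one of the groups $PGL_n(q)$, $PGU_n(q)$, $PSp_n(q)$ in the table, and let $k\supset\F$. Then $k(G)$ is stably isomorphic to $Z_{n_0,d}$. In particular, if $n\mid q-1$, then $k(PGL_n(q))$ is stably isomorphic to $Z_n$.
\end{theorem}

We do not solve Noether's problem for all $n$. By Theorem \ref{t1.5}, a solution in the stable sense would decide the stable rationality of every $Z_n$ over $\overline{\F}_p$ with $p\nmid n$. We have not determined the finite set of possible exceptions in Theorem \ref{t1.3}, and the orthogonal groups are not treated.

The proofs start from Lang's theorem, which was brought to bear on invariant fields of groups of Lie type by Bogomolov, Petrov and Tschinkel \cite{BPT}. We compare two varieties by projecting their product onto each factor; see \cite[Theorem 3.2]{KW} for this device in a modular setting. For $PGL_n(q)$ and $PGU_n(q)$ the resulting argument is short, and it may be known to specialists. The simple groups need more, because a reduced norm equation appears. We have to show that this equation has a solution (Theorem \ref{t3.4}), and then that its generic solution generates a stably rational field (Section 4).

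Section 2 lists the results that we quote. Section 3 replaces $k(G)$ by fields attached to $\cA$. Section 4 studies those fields and ends with the proofs of Theorems \ref{t1.3}, \ref{t1.4} and \ref{t1.5}.

\bigskip
Standing terminology. We write $K\sim L$ if $K$ and $L$ are stably isomorphic over $k$, and $K\cdot L$ for the free compositum of two regular extensions of $k$. An algebra is a central simple algebra unless it is called \'etale, and $\Nrd$ is the reduced norm. The symbols $GL_n$, $SL_n$, $PGL_n$, $Sp_n$ denote algebraic groups over $k$. The letter $V$ always stands for the $PGL_n$-module $M_n\oplus M_n$, and $\xi$ is the $PGL_n$-torsor over $Z_n=k(V)^{PGL_n}$ corresponding to $\cA$. The diagonal tori of $PGL_n$ and $SL_n$ are $T$ and $T^1$.

\section{Preliminaries}

Everything in this section is known. Let $\Gamma$ be a smooth linear algebraic group over $k$, possibly finite. A $\Gamma$-variety is {\it generically free} if the scheme-theoretic stabilizers are trivial on a dense open subset. Some dense open subset is then a $\Gamma$-torsor over its quotient. If $X$ is a quasi-projective $\Gamma$-variety and $\eta$ is a $\Gamma$-torsor over a field $L\supset k$, we write $X_\eta$ for the twist of $X$ by $\eta$.

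\begin{theorem}[{\cite[\S3]{CS}, \cite[I.5]{Se}, \cite{HK}}]\label{t2.1}
Let $W$ be a linear representation of $\Gamma$.

{\rm(1)} The twists $W_\eta$ and $\PP(W)_\eta$ are an affine space and a projective space. Hence, for generically free $X$, the fields $k(X\times W)^\Gamma$ and $k(X\times\PP(W))^\Gamma$ are rational over $k(X)^\Gamma$.

{\rm(2)} If $W$ is generically free, with generic torsor $\eta$ over $K=k(W)^\Gamma$, then $k(W\times X)^\Gamma=K(X_\eta)$.

{\rm(3)} Let $H$ be a smooth closed subgroup. Then $k(W\times\Gamma/H)^\Gamma=k(W)^H$. The variety $(\Gamma/H)_\eta$ has a rational point exactly when $\eta$ is induced from an $H$-torsor.

{\rm(4)} If $\Gamma$ is a finite group and $W$ is a faithful quotient of its regular representation, then $k(\Gamma)$ is rational over $k(W)^\Gamma$.
\end{theorem}

By (1), the stable isomorphism class of $k(W)^\Gamma$ is the same for all generically free $W$. We denote it by $B(\Gamma)$.

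\begin{theorem}[Lang \cite{La}]\label{t2.2}
Let $\Gamma$ be a connected linear algebraic group over a finite field, with Frobenius endomorphism $\Phi$. The map $g\mapsto g\Phi(g)^{-1}$ is finite, \'etale and surjective, and induces an isomorphism $\Gamma/\Gamma^\Phi\simeq\Gamma$.
\end{theorem}

\begin{theorem}[\cite{Al,GS}]\label{t2.3}
Let $A$ be an algebra of degree $n$ over an infinite field $K$, and let $\eta$ be its $PGL_n$-torsor.

{\rm(1)} If scalars act on a $GL_n$-module $W$ through $\lambda\mapsto\lambda^j$, then $\PP(W)_\eta$ is a Severi--Brauer variety. It has a point over $L\supset K$ if and only if $L$ splits $A^{\otimes j}$, and then it is a projective space over $L$.

{\rm(2)} If $n=n_1n_2$ with coprime factors, then $A\simeq A_1\otimes A_2$ with $\deg A_i=n_i$, and the $A_i$ are unique up to isomorphism.

{\rm(3)} The group $\Nrd(A^\times)$ is generated by the norms from the finite splitting fields of $A$.

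{\rm(4)} If $n$ is prime, then $A$ becomes cyclic over an extension of degree prime to $n$.

{\rm(5) (Albert)} If $n=4$, then $A$ is a crossed product of a Galois algebra with group $C_2\times C_2$. If moreover $A^{\otimes2}$ is split, then $A$ is a tensor product of two quaternion algebras.
\end{theorem}

\begin{defn}\label{d2.4}
Let $U=\bigoplus_{1\le i\le n}\Z e_i$ be the permutation lattice of $S_n$. Put $\Lambda=U/\Z(e_1+\cdots+e_n)$; it is the character lattice of $T^1$. Let $G_n$ be the kernel of the map $\bigoplus_{i\ne j}\Z e_{ij}\to U$, $e_{ij}\mapsto e_i-e_j$. For a lattice $M$, we write $k(M)$ for the field of fractions of the group algebra $k[M]$.
\end{defn}

\begin{theorem}[Bessenrodt and Le Bruyn \cite{BL}]\label{t2.5}
If $n$ is prime, the $S_n$-lattices $G_n$ and $\Lambda$ have invertible flasque classes. If $n=5$ or $7$, these two classes are equal.
\end{theorem}

\begin{theorem}[{\cite{Vo}, \cite[Theorem 3.14]{Sa}}]\label{t2.6}
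A torus of dimension at most $2$ is rational. Two tori split by the same Galois extension are stably birational if their character lattices have the same flasque class. A torus over an infinite field is retract rational if that class is invertible.
\end{theorem}

\begin{theorem}[\cite{Sa,De,Ka}]\label{t2.7}
Let $k$ be infinite. Retract $k$-rationality is preserved by stable isomorphism and by free composita, and it is transitive in towers of fields. If $k(G)$ is retract $k$-rational, then $G$ has a generic polynomial over $k$.
\end{theorem}

\section{The finite groups and the generic algebra}

In this section $k\supset\F$. We handle the linear and unitary groups together, using a sign $\ep$. For $\ep=1$, let $\Phi$ be the endomorphism $(g_{ij})\mapsto(g_{ij}^q)$ of $GL_n$. For $\ep=-1$, let $\Phi$ be this map followed by inverse transpose. The fixed group $GL_n^\ep(q)$ of $\Phi$ is $GL_n(q)$ or $GU_n(q)$, and all its points are defined over $k$. The symbols $SL^\ep_n(q)$, $PGL_n^\ep(q)$, $PSL_n^\ep(q)$ have the corresponding meaning. We have $d=\gcd(n,q-\ep)$ and $\det\Phi(g)=(\det g)^{\ep q}$. Put
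\[
e=(1-\ep q)/d.
\]

\begin{defn}\label{d3.1}
Let $d$ be a divisor of $n$ which is non-zero in $k$. Define
\[
J=\{(x,w)\in GL_n\times\Gm:\det x=w^d\}.
\]
This is a smooth connected group. Let $\bar J$ be its quotient by the central subgroup $\{(\lambda I,\lambda^{n/d})\}\simeq\Gm$. The projection $\bar J\to PGL_n$ has kernel $\mu_d$.

The group $PGL_n$ acts on $J$ and $\bar J$ by conjugating $x$. Twisting by the torsor of an algebra $A$ gives groups $J_A=\{(x,w):\Nrd x=w^d\}$ and $\bar J_A$. By Hilbert's Theorem 90, $J_A$ is birational to $\bar J_A\times\Gm$. We set
\[
Z^1_{n,d}=Z_{n,d}(J_{\cA}).
\]
\end{defn}

We also need actions twisted by $\Phi$. Let $Y$ and $X$ be the varieties $PGL_n$ and $\bar J$ with the actions
\[
g*x=gx\Phi(g)^{-1},\qquad g*(x,w)=\bigl(gx\Phi(g)^{-1},(\det g)^ew\bigr).
\]
A scalar $\lambda$ multiplies $(x,w)$ by $(\lambda^{de}I,\lambda^{ne})$, which is trivial in $\bar J$. So these are actions of $PGL_n$.

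\begin{theorem}\label{t3.2}
As $PGL_n$-varieties,
\[
Y\simeq PGL_n/PGL_n^\ep(q),\qquad X\simeq PGL_n/PSL_n^\ep(q).
\]
\end{theorem}

\begin{proof}
The statement for $Y$ is Theorem \ref{t2.2}. The map $X\to Y$ is an equivariant $\mu_d$-torsor. Hence the orbit map $PGL_n\to X$ of the point $(I,1)$ is finite and \'etale, and it is surjective because $X$ is connected.

An element of the stabilizer is represented by some $g\in GL_n^\ep(q)$, and such a $g$ fixes $(I,1)$ exactly when $(\det g)^e=1$. In the cyclic group $\mu_{q-\ep}$, the elements killed by $e$ are the $d$-th powers, which are the same as the $n$-th powers. So the condition says that $g$ is the product of a scalar in $\mu_{q-\ep}$ and an element of $SL_n^\ep(q)$.
\end{proof}

\begin{theorem}\label{t3.3}
$k(PGL_n^\ep(q))\sim Z_{n,d}$.
\end{theorem}

\begin{proof}
Let $A$ be an algebra of degree $n$ over an infinite field $L\supset k$, with torsor $\eta$. The variety $Y$ is open in $\PP(M_n)$, where $GL_n$ acts linearly on $M_n$ and scalars act with exponent $1-\ep q$. Since $A^{\otimes n}$ is split, Theorem \ref{t2.3}(1) gives
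\begin{equation}\label{e3.1}
Y_\eta(L)\ne\emptyset\iff A^{\otimes d}\text{ is split},
\end{equation}
and in this case $Y_\eta$ is rational.

Write $G=PGL_n^\ep(q)$. By Theorems \ref{t2.1} and \ref{t3.2}, $k(G)\sim k(V)^G=Z_n(Y_\xi)$. Let $S$ be the Severi--Brauer variety of $\cA^{\otimes d}$. By \eqref{e3.1}, each of $Y_\xi$ and $S$ is rational over the function field of the other. Thus $Z_n(Y_\xi\times S)$ is rational over both $k(V)^G$ and $Z_{n,d}$.
\end{proof}

\begin{theorem}\label{t3.4}
Suppose that $n_0$ is divisible neither by $8$ nor by the square of an odd prime. Let $A$ be an algebra of degree $n$ over an infinite field $K\supset k$, with $A^{\otimes d}$ split. Then the torsor $\eta$ of $A$ is induced from a $PSL_n^\ep(q)$-torsor, and $X_\eta\simeq\bar J_A$.
\end{theorem}

\begin{proof}
For $y\in\bar J$ and $x\in X$ we have $g*(yx)=(gyg^{-1})(g*x)$. Hence $X_\eta$ is a torsor under $\bar J_A$, and both assertions mean that $X_\eta(K)\ne\emptyset$.

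By \eqref{e3.1}, $Y_\eta$ has a $K$-point. The fiber of $X_\eta$ over it is a $\mu_d$-torsor, given by some $c\in K^\times$, and the $\bar J_A$-torsor $X_\eta$ is induced from this fiber. Therefore
\[
X_\eta\simeq\{(x,w):c\Nrd x=w^d\ne0\}/\Gm .
\]
So $X_\eta$ has a point over $L\supset K$ if and only if $c\in\Nrd(A_L^\times)L^{\times d}$. If this holds for a finite extension $L$, then taking norms and using Theorem \ref{t2.3}(3) gives $c^{[L:K]}\in\Nrd(A^\times)K^{\times d}$. It is therefore enough to find, for each prime $\ell\mid d$, a point over an extension of degree prime to $\ell$.

Fix $\ell$, and let $m$ be the $\ell$-part of $n$. After an extension of degree prime to $\ell$ we have $A=M_{n/m}(A')$, where $A'$ has degree $m$ and exponent dividing $\gcd(m,q-\ep)$. The map $g\mapsto g\otimes I$ sends $SL_m^\ep(q)$ into $SL_n^\ep(q)$. Hence we may assume that $n=m$. Three cases remain.

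\Case{1} $n=d=\ell$ is an odd prime.

Let $\zeta\in\mu_{q-\ep}$ have order $\ell$. The matrix $\operatorname{diag}(1,\zeta,\dots,\zeta^{\ell-1})$ and the permutation matrix of the cycle $(1\,2\cdots\ell)$ lie in $SL_\ell^\ep(q)$. Their images generate a subgroup $C_\ell\times C_\ell$ of $PSL^\ep_\ell(q)$, and every symbol algebra of degree $\ell$ is the twist of $M_\ell$ by a torsor under this subgroup. Now use Theorem \ref{t2.3}(4).

\Case{2} $d=2$, and $n=2$ or $4$.

As $q$ is odd, $SL_2^\ep(q)$ contains elements $i,j$ with $i^2=j^2=-1$ and $ij=-ji$. For $a,b\in K^\times$, the algebra generated by $\sqrt a\,i$ and $\sqrt b\,j$ is the twist of $M_2$ by a torsor under $\langle i,j\rangle/\{\pm1\}$. It is the quaternion algebra $(-a,-b)$, so all quaternion algebras occur. This settles $n=2$. For $n=4$, use Theorem \ref{t2.3}(5) and the inclusion $SL_2^\ep(q)\otimes SL_2^\ep(q)\subset SL_4^\ep(q)$.

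\Case{3} $n=d=4$.

Let $E=\langle\sigma,\tau\rangle\simeq C_2\times C_2$ act by its regular permutation matrices. They have determinant $1$ and are fixed by $\Phi$. By Theorem \ref{t2.3}(5), $\eta$ is induced from a torsor under $N=T\rtimes E$.

Embed $T^1$ in $X$ by $x\mapsto(x,1)$. It is stable under $N$: the group $E$ permutes the coordinates, and a diagonal matrix $t$ acts as multiplication by $(t^4/\det t)^e$. Regard the diagonal torus $D$ of $GL_4$ as a module over $\Z[E]$, written exponentially. The map $t\mapsto t^4/\det t$ is given by
\[
3-\sigma-\tau-\sigma\tau=(1-\sigma)(1-\tau)+(1-\sigma\tau)^2 .
\]
Let $N$ act on $D\times D$, with $E$ permuting the coordinates in each factor and
\[
t\cdot(y,z)=\bigl(t^{e(1-\tau)}y,\ t^{e(1-\sigma\tau)}z\bigr).
\]
This is an action of $N$, because $E$ is abelian and scalars act trivially. The identity above shows that
\[
D\times D\to T^1,\qquad (y,z)\mapsto y^{1-\sigma}z^{1-\sigma\tau}
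\]
is $N$-equivariant. But $D\times D$ is open in an $8$-dimensional linear representation of $N$, so its twist has $K$-points. Their images are $K$-points of $X_\eta$.
\end{proof}

\begin{theorem}\label{t3.5}
Under the hypothesis on $n_0$ in Theorem \ref{t3.4}, $k(PSL_n^\ep(q))\sim Z^1_{n,d}$.
\end{theorem}

\begin{proof}
Write $G=PSL_n^\ep(q)$. Then $k(G)\sim k(V)^G=Z_n(X_\xi)$. Over this field $Y_\xi$ has a point, so $\cA^{\otimes d}$ is split by \eqref{e3.1}. Hence $Z_{n,d}(X_\xi)$ is rational over $k(V)^G$. By Theorem \ref{t3.4}, $Z_{n,d}(X_\xi)\simeq Z_{n,d}(\bar J_{\cA})\sim Z^1_{n,d}$.
\end{proof}

The first part of the next theorem is standard; compare \cite{ST}.

\begin{theorem}\label{t3.6}
Let $n=2m$ and $\Gamma=Sp_n/\mu_2$.

{\rm(1)} Over any field of characteristic different from $2$, $B(\Gamma)\sim Z_{n,2}$.

{\rm(2)} If $q$ is odd and $k\supset\F_q$, then $k(PSp_n(q))\sim B(\Gamma)$.
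\end{theorem}

\begin{proof}
(1) The open orbit of $PGL_n$ in $\PP(\bigwedge^2k^n)$ is $PGL_n/\Gamma$. Thus $k(V)^\Gamma$ is the function field over $Z_n$ of a Severi--Brauer variety which has the same splitting fields as $\cA^{\otimes2}$. Conclude as in Theorem \ref{t3.3}.

(2) Let $X'$ be the variety $Sp_n$ with the action $g*x=gx\Phi(g)^{-1}$, where $\ep=1$. The element $-1$ acts trivially, and Theorem \ref{t2.2} gives $X'\simeq\Gamma/PSp_n(q)$. Let $\eta$ be the generic $\Gamma$-torsor over $K=k(V)^\Gamma$. Then $k(PSp_n(q))\sim K(X'_\eta)$. The variety $X'_\eta$ is a torsor under the inner twist of $Sp_n$ by $\eta$. That group is rational, since the Cayley transform commutes with conjugation. It remains to find a $K$-point of $X'_\eta$.

Let $\Gamma_0=(SL_2\wr S_m)/\mu_2$ be the stabilizer of the standard decomposition of $k^n$ into $m$ orthogonal planes. If $\beta_0$ is the symplectic form and $\beta$ is a general alternating form, then the eigenspaces of $\beta_0^{-1}\beta$ give such a decomposition. So there is an equivariant rational map from a linear representation of $\Gamma$ to $\Gamma/\Gamma_0$. Since $K$ is infinite, Theorem \ref{t2.1} shows that $\eta$ is induced from a $\Gamma_0$-torsor.

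The subvariety $SL_2^m$ of $X'$ is stable under $\Gamma_0$, which acts on it through $PGL_2\wr S_m$. Its twist is therefore a Weil restriction, from an \'etale $K$-algebra of degree $m$, of a twist of $PGL_2/PSL_2(q)$. This has a rational point by Case 2 of Theorem \ref{t3.4}.
\end{proof}

\section{The fields $Z_{n,d}$ and $Z^1_{n,d}$}

In Theorems \ref{t4.1}--\ref{t4.3}, $k$ is any field, and $d$ is a divisor of $n$ which is non-zero in $k$. The first theorem extends the decomposition of $Z_n$ found by Katsylo \cite{Kat} and Schofield \cite{Sc}.

\begin{theorem}\label{t4.1}
Let $n=n_1n_2$ with $\gcd(n_1,n_2)=1$, and put $d_i=\gcd(d,n_i)$. Then
\[
Z_{n,d}\sim Z_{n_1,d_1}\cdot Z_{n_2,d_2},\qquad Z^1_{n,d}\sim Z^1_{n_1,d_1}\cdot Z^1_{n_2,d_2}.
\]
\end{theorem}

\begin{proof}
\Step{1} Let $A$ be an algebra of degree $n$ over a regular extension $L$ of $k$, with $A^{\otimes d}$ split. We claim that the function field of the variety $\Isom(\cA,A)$ over $Z_{n,d}\cdot L$ is rational over $L$.

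Over $Z_n\cdot L$, the function field of $\Isom(\cA,A)$ is the function field over $L$ of the twist $A\oplus A$ of $V$. It is rational over $L$. Over this field $\cA\simeq A$, so the Severi--Brauer variety of $\cA^{\otimes d}$ is a projective space. The claim follows.

\Step{2} Put $K=Z_{n,d}$ and $K'=Z_{n_1,d_1}\cdot Z_{n_2,d_2}$. Let $\cA_1,\cA_2$ be the two generic algebras over $K'$. Over $K$ write $\cA=A_1\otimes A_2$ with $\deg A_i=n_i$; then $A_i^{\otimes d_i}$ is split. Over $K\cdot K'$ consider
\[
P=\Isom(\cA,\cA_1\otimes\cA_2),\qquad P'=\Isom(\cA_1,A_1)\times\Isom(\cA_2,A_2).
\]
By Step 1, the function field of $P$ is rational over $K'$, and that of $P'$ is rational over $K$. By Theorem \ref{t2.3}(2), each of $P,P'$ has a point over the function field of the other. It is then rational, because automorphism groups of algebras are open in projective spaces.

So the function field $\Omega$ of $P\times P'$ is rational over both $K$ and $K'$. This proves the first assertion. As $\cA\simeq\cA_1\otimes\cA_2$ over $\Omega$, we also obtain $Z^1_{n,d}\sim K'(J_{\cA_1\otimes\cA_2})$.

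\Step{3} It remains to prove the following. If $A=A_1\otimes A_2$ over a field $L$, with $\deg A_i=n_i$, then $J_A$ is stably birational over $L$ to $J_{A_1}\times J_{A_2}$. Here $J_{A_i}$ is formed with the exponent $d_i$.

Let $H$ be the image of $GL_1(A_1)\times GL_1(A_2)$ in $GL_1(A)$, and let $J_0$ be its inverse image in $J_A$. Consider the homomorphism
\[
J_{A_1}\times J_{A_2}\to J_0,\qquad \bigl((x_1,w_1),(x_2,w_2)\bigr)\mapsto\bigl(x_1\otimes x_2,\ w_1^{n_2/d_2}w_2^{n_1/d_1}\bigr).
\]
Since $n_1$ and $n_2$ are coprime, it maps $\mu_{d_1}\times\mu_{d_2}$ isomorphically onto $\mu_d$. Hence it is surjective with kernel $\Gm$, and $J_0$ is stably birational to $J_{A_1}\times J_{A_2}$. Similarly $H$ is stably rational.

Put $W=GL_1(A)/H=J_A/J_0$, and let $M\supset L$ be a field. The group $H$ is the normalizer of the subalgebra $A_1$, so an $M$-point of $W$ is a central simple subalgebra of $A_M$ of degree $n_1$. By Theorem \ref{t2.3}(2) and the Skolem--Noether theorem, it is conjugate to $(A_1)_M$. Thus the point is $xH$ with $x\in A_M^\times$.

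By Theorem \ref{t2.3}(3), $c=\Nrd x$ is a reduced norm from both $(A_1)_M$ and $(A_2)_M$. Choose integers with $un_2+vn_1=1$, and elements $x_i\in(A_i)_M^\times$ with $\Nrd x_1=c^{-u}$ and $\Nrd x_2=c^{-v}$. Then $x(x_1\otimes x_2)$ has reduced norm $1$. So $J_A(M)\to W(M)$ is also surjective.

Take $M=L(W)$. We find that $GL_1(A)$ is birational to $W\times H$, and that $J_A$ is birational to $W\times J_0$. The first fact shows that $W$ is stably rational, and the second then gives the result.
\end{proof}

\begin{theorem}\label{t4.2}
{\rm(1)} The fields $Z_{n,d}$ and $Z^1_{n,d}$ are stably $k$-rational if $d=1$, if $(n,d)=(4,2)$, or if $n=d\in\{2,3,5,7\}$.

{\rm(2)} If $k$ is infinite and $n=d$ is any prime, they are retract $k$-rational.
\end{theorem}

\begin{proof}
\Case{1} $d=1$.

The algebra $\cA$ is split over $Z_{n,1}$, so $\Isom(\cA,M_n)$ is rational over $Z_{n,1}$. Its function field is $k$-rational by Step 1 above. Moreover $J=GL_n$.

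\Case{2} $(n,d)=(4,2)$.

Since $Sp_4/\mu_2\simeq SO_5$, Theorem \ref{t3.6}(1) gives $Z_{4,2}\sim B(SO_5)$. As $O_5=SO_5\times\mu_2$, we have $B(SO_5)\sim B(O_5)$. The latter is the class of the function field of $GL_5/O_5$, which is an open set of symmetric matrices.

The map $(x,w)\mapsto w^{-1}\bigwedge^2x$ is an isomorphism from $\bar J$ onto the special orthogonal group of the Pl\"ucker form. The Cayley transform then shows that $\bar J_{\cA}$ is rational. Hence $Z^1_{4,2}\sim Z_{4,2}$.

\medskip
In the other cases $d=n$. Then $Z_{n,n}$ is rational over $Z_n$, and $J\simeq SL_n\times\Gm$ by $(x,w)\mapsto(x/w,w)$. By Theorem \ref{t2.1},
\begin{equation}\label{e4.1}
Z^1_{n,n}\sim k(SL_n\times V)^{PGL_n}\sim k(SL_n\times M_n)^{PGL_n}.
\end{equation}
Following Procesi and Formanek, diagonalize the first matrix. Since $k(M_n)^T=k(U\oplus G_n)$, we get
\[
Z^1_{n,n}\sim k(T^1\times M_n)^{T\rtimes S_n}=k(\Lambda\oplus U\oplus G_n)^{S_n}.
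\]
In the same way $Z_n=k(U\oplus U\oplus G_n)^{S_n}$. Let $K$ be the rational field $k(U)^{S_n}$. Let $T_\Lambda$ and $T_G$ be the $K$-tori split by $k(U)$ with character lattices $\Lambda$ and $G_n$. Then
\begin{equation}\label{e4.2}
Z_{n,n}\sim K(T_G),\qquad Z^1_{n,n}\sim K(T_\Lambda\times T_G).
\end{equation}
Part (2) follows from \eqref{e4.2} and Theorems \ref{t2.5}, \ref{t2.6} and \ref{t2.7}.

\Case{3} $n=d=2$ or $3$.

Here $T_\Lambda$ is rational by Theorem \ref{t2.6}. Both fields are stably isomorphic to $Z_n$, and Theorem \ref{t1.2} applies.

\Case{4} $n=d=5$ or $7$.

By Theorems \ref{t2.5} and \ref{t2.6}, we may replace $T_G$ by $T_\Lambda$ in \eqref{e4.2}. By Theorem \ref{t2.1}(1) we may then drop the variables of $U$. Thus
\[
Z_{n,n}\sim k(T^1)^{S_n},\qquad Z^1_{n,n}\sim k(T^1\times T^1)^{S_n}.
\]
The first field is generated by $n-1$ elementary symmetric functions.

For the second, let $(x,y)$ be the generic point of $T^1\times T^1$. Put $f=\prod_i(t-x_i)$, and let $g$ be the polynomial of degree less than $n$ with $g(x_i)=y_i$. The coefficients of $f$ and $g$ generate the fixed field, and
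\begin{equation}\label{e4.3}
f(0)=(-1)^n,\qquad \operatorname{Res}(f,g)=1.
\end{equation}
Any pair $(f,g)$ with $f$ monic and separable and $f(0)\operatorname{Res}(f,g)\ne0$ can be made to satisfy \eqref{e4.3} over an algebraically closed field, by rescaling $t$ and $g$. So for our generic pair $g$ has degree $n-1$, $g(0)\ne0$, and the degree drops by exactly one at each step of the Euclidean algorithm.

Write $f=f_n$ and $g=b_nf_{n-1}$, where
\[
f_0=1,\qquad f_1=t-a_1,\qquad f_{j+1}=(t-a_{j+1})f_j-b_jf_{j-1}\quad(1\le j<n).
\]
The $2n$ elements $a_j,b_j$ generate the fixed field. Since
\[
\operatorname{Res}(f_{j+1},f_j)=\pm b_j^{\,j}\operatorname{Res}(f_j,f_{j-1}),
\]
the relations \eqref{e4.3} become
\[
a_nf_{n-1}(0)+b_{n-1}f_{n-2}(0)=(-1)^{n+1},\qquad b_1b_2^2\cdots b_n^n=\pm1 .
\]
The second eliminates $b_1$, and then the first eliminates $a_n$. There remain $2n-2$ generators, and this is the transcendence degree.
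\end{proof}

For $n=d=4$ one cannot argue over the field $Z_4$, since the group $SL_1(\cA)$ is not stably rational over it \cite{Me}. Nevertheless its function field is stably rational over $k$.

\begin{theorem}\label{t4.3}
If $\operatorname{char}k\ne2$ and $\sqrt{-1}\in k$, then $Z_{4,4}$ and $Z^1_{4,4}$ are stably $k$-rational.
\end{theorem}

\begin{proof}
The field $Z_{4,4}$ is rational over $Z_4$, so only $Z^1_{4,4}$ needs proof.

\Step{1} Let $\Gr$ be the Grassmannian of $2$-dimensional subspaces of $\bigwedge^2k^4$. The twist $\Gr_\xi$ is the variety of right ideals of reduced dimension $2$ in an algebra of degree $6$. The index of this algebra also divides $4$, so the algebra is $M_3(Q)$ for a quaternion algebra $Q$. Thus $\Gr_\xi$ is the projective plane over $Q$. It contains the affine space $Q^2$ as an open subset.

The torus $T$ acts generically freely on $\Gr$, and $S_4$ acts faithfully on $T^1$. So \eqref{e4.1} and Theorem \ref{t2.1} give
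\[
Z^1_{4,4}\sim k(SL_4\times\Gr\times V)^{PGL_4}\sim k(T^1\times\Gr)^{T\rtimes S_4}.
\]

Index the coordinates of $\bigwedge^2k^4$ by the six pairs $I\subset\{1,2,3,4\}$, and let $\bar I$ be the complement of $I$. A point of $\Gr$ is given by six column vectors in $k^2$, up to $GL_2$. For a general point, these vectors define six points $p_I\in\PP^1$ up to $PGL_2$. The three minors formed from complementary columns define a point of $\PP^2$, on which $S_4$ acts linearly.

The configuration $(p_I)$ determines the subspace up to the torus of column scalings $(d_I)$, taken modulo scalars. The subtorus $T$ is defined by the equality of the three products $d_Id_{\bar I}$. Hence
\[
k(\Gr)^T=k\bigl((\PP^1)^6\times\PP^2\bigr)^{PGL_2}.
\]
Removing the factor $\PP^2$ by Theorem \ref{t2.1}(1), we obtain
\[
Z^1_{4,4}\sim L:=k\bigl(T^1\times(\PP^1)^6\bigr)^{S_4\times PGL_2}.
\]
We will show that $L$, which has transcendence degree $6$, is $k$-rational.

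\Step{2} Let $x_1,\dots,x_4$ be the coordinates on $T^1$. For $I=\{a,b\}$ put
\[
\lambda_I=\frac{x_ax_b-1}{x_ax_b+1},
\]
so that $\lambda_{\bar I}=-\lambda_I$. For $1\le i\le3$ and $I=\{1,i+1\}$, let $X_i$ be the $2\times2$ matrix with eigenvalue $\lambda_I$ on the line $p_I$ and eigenvalue $\lambda_{\bar I}$ on the line $p_{\bar I}$. Put $u_i=-\det X_i=\lambda_I^2$. The normal four-group $E\subset S_4$ fixes each $X_i$, and $S_4/E=S_3$ permutes them.

Expanding and using $x_1x_2x_3x_4=1$, one finds
\[
\prod_{2\le b\le4}(x_1x_b\pm1)=x_1\sum_{1\le a\le4}(x_a\pm x_a^{-1}).
\]
It follows that the symmetric functions
\[
\rho=\frac{\sum_a(x_a-x_a^{-1})}{\sum_a(x_a+x_a^{-1})},\qquad \omega=\frac{8}{\sum_a(x_a+x_a^{-1})}
\]
satisfy
\begin{equation}\label{e4.4}
\rho^2=u_1u_2u_3,\qquad \omega^2=(1-u_1)(1-u_2)(1-u_3).
\end{equation}

Let $L_0$ be the field generated by the entries of the $X_i$. We recover $k(T^1\times(\PP^1)^6)$ from $L_0$ by adjoining the three square roots $\lambda_{\{1,i+1\}}$, and then the square root $x_1$ of $(x_1x_2)(x_1x_3)(x_1x_4)$. So this extension has degree at most $16$, and the $X_i$ are generic matrices of trace zero. By \eqref{e4.4}, $[L_0(\rho,\omega):L_0]=4$. Hence $L_0(\rho,\omega)$ is the fixed field of $E$, and
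\[
L=L_0(\rho,\omega)^{S_3\times PGL_2}.
\]

\Step{3} There is a unique matrix $C$ of trace zero with $\operatorname{tr}(CX_i)=1$ for all $i$, and it has distinct eigenvalues. Conjugating $C$ to a diagonal matrix brings the $X_i$ to the form
\[
X_i=\begin{pmatrix}s&b_i\\ c_i&-s\end{pmatrix}.
\]
Put $\alpha=s^2$, so that $u_i=\alpha+b_ic_i$. Then $L$ is the subfield of $k(s,b_i,c_i)(\rho,\omega)$ fixed by $S_3$, by the scalings $b_i\mapsto\mu b_i$, $c_i\mapsto c_i/\mu$, and by the involution
\[
\iota:\ s\mapsto-s,\quad b_i\leftrightarrow c_i .
\]
All of these fix $\rho$ and $\omega$. We denote the action of $\iota$ by a bar.

The linear equations
\[
(u_i+z)b_i=P_0(1-u_i)+P_1u_i\qquad(1\le i\le3)
\]
have a unique solution $z,P_0,P_1$, and it is $S_3$-invariant. Put $P(t)=P_0(1-t)+P_1t$. Multiply each equation by its image under $\iota$ and use $b_ic_i=u_i-\alpha$. We see that the two monic cubics below have the same roots, so
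\begin{equation}\label{e4.5}
\prod_i(t-u_i)=(t-\alpha)(t+z)(t+\bar z)-P(t)\bar P(t).
\end{equation}
Moreover $b_i=P(u_i)/(u_i+z)$ and $c_i=\bar P(u_i)/(u_i+\bar z)$. Thus $k(s,b_i,c_i)$ is the splitting field of the cubic \eqref{e4.5} over $k(s,z,\bar z,P_0,P_1,\bar P_0,\bar P_1)$, and the latter is the fixed field of $S_3$.

The scalings fix $z,\bar z$, multiply $P$ by $\mu$, and divide $\bar P$ by $\mu$. Put $\pi=P_1/P_0$. The fixed field of $S_3$ and the scalings is then
\[
k(s,z,\bar z,\pi,\bar\pi,P_0\bar P_0,\rho,\omega).
\]
Setting $t=0$ and $t=1$ in \eqref{e4.5} turns \eqref{e4.4} into
\[
\rho^2=\alpha z\bar z+P_0\bar P_0,\qquad
\omega^2=(1-\alpha)(1+z)(1+\bar z)-\pi\bar\pi P_0\bar P_0 .
\]
The first relation eliminates $P_0\bar P_0$.

\Step{4} Write $z=z_0+sz_1$ and $\pi=\pi_0+s\pi_1$ with $\iota$-invariant coefficients, and put $\beta=\pi_0^2-\alpha\pi_1^2$. Then
\[
L=k(\alpha,\pi_0,\pi_1,z_0,z_1,\rho,\omega),
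\]
and these generators satisfy
\begin{equation}\label{e4.6}
\omega^2+\beta\rho^2=\alpha\beta(z_0^2-\alpha z_1^2)+(1-\alpha)\bigl((1+z_0)^2-\alpha z_1^2\bigr).
\end{equation}
This equation is irreducible, and $L$ has transcendence degree $6$. So $L$ is the function field of the quadric \eqref{e4.6} over the rational field $k(\alpha,\pi_0,\pi_1)$. The quadric contains the point
\[
z_0=-1,\qquad z_1=0,\qquad \rho=\pi_0/\pi_1,\qquad \omega=\sqrt{-1}\,\beta/\pi_1,
\]
at which both sides equal $\alpha\beta$. The point is smooth because $\omega\ne0$. Projection from it shows that $L$ is $k$-rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.5}]
By Theorems \ref{t3.3} and \ref{t3.6}, $k(G)\sim Z_{n,d}$. Theorem \ref{t4.1} gives $Z_{n,d}\sim Z_{n_0,d}\cdot Z_{n/n_0,1}$, and the last factor is stably rational by Theorem \ref{t4.2}. If $n\mid q-1$, then $n_0=d=n$, and $Z_{n,n}$ is rational over $Z_n$.
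\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4}]
By Theorems \ref{t3.3}, \ref{t3.5} and \ref{t3.6}, $k(G)$ is stably isomorphic to $Z_{n,d}$ or to $Z^1_{n,d}$. Apply Theorem \ref{t4.1} to the factorization of $n$ into $n/n_0$ and the primary parts of $n_0$. We obtain a free compositum of fields of the same kind, attached to pairs of the form
\[
(m,1),\qquad(\ell,\ell)\text{ with $\ell$ prime},\qquad(4,2),\qquad(4,4).
\]
The last pair occurs only if $4\mid q-\ep$, and then $\sqrt{-1}\in\F$. By Theorems \ref{t4.2} and \ref{t4.3}, every factor is retract $k$-rational. Now apply Theorem \ref{t2.7}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
The decomposition in the preceding proof is valid for finite $k$ as well. If $n_0\mid420$, the primes $\ell$ which occur are at most $7$. So all factors are stably $k$-rational by Theorems \ref{t4.2}(1) and \ref{t4.3}, and the same holds for $k(G)$.

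For the second assertion we count variables. The chain of stable isomorphisms which leads from $k(V)^G$ to $k$ uses a bounded number of varieties of three kinds:
\begin{itemize}
\item Severi--Brauer varieties of dimension less than $n^{420}$;
\item varieties of dimension bounded by a constant times $n^2$;
\item the tori needed in Case 4 of Theorem \ref{t4.2}, which come from fixed lattices of $S_5$ and $S_7$.
\end{itemize}
Hence there is a polynomial $N$, independent of $q$ and $k$, such that $k(V)^G$ becomes $k$-rational after $N(n)$ variables are adjoined.

Apart from finitely many groups, $G$ has a unique minimal normal subgroup, which is non-abelian and simple. This subgroup acts non-trivially on some composition factor $W$ of the $kG$-module $M_n$. So $W$ is faithful and $\dim W\le n^2$. Being simple, $W$ is a quotient of the regular representation. By Theorem \ref{t2.1}(4), $k(G)$ is obtained from $k(W)^G$ by adjoining $|G|-\dim W$ variables.

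On the other hand, $k(V\oplus W)^G$ is rational over $k(V)^G$, and it is obtained from $k(W)^G$ by adjoining $2n^2$ variables. Therefore $k(G)$ is $k$-rational as soon as
\[
|G|\ge3n^2+N(n).
\]
A Sylow subgroup of $G$ for the defining characteristic has order at least $q^{n^2/4}$. So this inequality fails for only finitely many pairs $(n,q)$.
\end{proof}

\end{document}
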